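\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\CUT}{\mathrm{CUT}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\clin}{c_{\mathrm{lin}}}
\newcommand{\csub}{c_{\mathrm{sub}}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Optimal Distortion for Embeddings into\\ Linear and Sublinear Diversities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A diversity measures the spread of finite sets in the way that a metric measures the separation of pairs. Bryant and Tupper characterized the finite diversities which embed exactly into Minkowski linear and Minkowski sublinear diversities. We extend both embedding theorems to all finite diversities by determining how much distortion is needed. Every diversity on $n$ points embeds into a linear diversity, and even into an $\ell_1$ diversity, with distortion $O(\sqrt n)$, and this order is optimal. The previous upper bound was $O(n)$. This answers questions of Bryant and Tupper and of Wu, Bryant and Tupper, and shows that the worst flow--cut gap for hypergraphs on $n$ vertices is $\Theta(\sqrt n)$. For embeddings into sublinear diversities, or equivalently for representations by a generalized circumradius, we prove that the worst-case distortion is asymptotic to $\ln n$.
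\end{abstract}

\section{Introduction}

We first recall the definitions and the exact embedding theorems, then state our results and compare them with earlier work.

A {\em diversity} \cite{BT12} consists of a set $X$ and a non-negative function $\delta$ on its finite subsets such that
\begin{quotation}
\noindent (D1) $\delta(A)=0$ if and only if $|A|\le 1$,\\
(D2) $\delta(A\cup C)\le \delta(A\cup B)+\delta(B\cup C)$ whenever $B\ne\emptyset$.
\end{quotation}
A {\em semidiversity} is also allowed to vanish on larger sets. In either case (D2) amounts to requiring that $\delta$ be monotone, and subadditive on intersecting sets. The {\em induced metric} is $d(x,y)=\delta(\{x,y\})$. With $d(A,B)$ denoting the least distance between a point of $A$ and a point of $B$, the axioms give
\begin{equation}\label{eq:basic}
\diam(A)\le\delta(A)\qquad\text{and}\qquad \delta(A\cup B)\le \delta(A)+d(A,B)+\delta(B)
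\end{equation}
for nonempty finite $A$ and $B$.

A diversity $(\R^k,\delta)$ is {\em sublinear} if $\delta(\lambda A)=\lambda\delta(A)$ and $\delta(A+B)\le\delta(A)+\delta(B)$ for all $\lambda\ge0$ and nonempty finite $A,B$, where $A+B$ is the Minkowski sum. It is {\em linear} if the inequality is always an equality. The {\em $\ell_1$ diversity}
\[\delta_1(A)=\sum_{i=1}^k\max_{a,b\in A}|a_i-b_i|\]
is linear. The {\em Minkowski diversity}, or generalized circumradius, with a convex body $K$ as kernel,
\[\delta_K(A)=\inf\{\lambda\ge0: A\subseteq \lambda K+x\text{ for some }x\in\R^k\},\]
is sublinear \cite{BHMT}. A finite semidiversity has {\em negative type} \cite{WBT} if $\sum_{A,B}x_Ax_B\,\delta(A\cup B)\le0$ for every zero-sum vector $x$ indexed by the nonempty subsets.

An {\em embedding} of $(X,\delta)$ into $(Y,\delta')$ is a map $\phi$ with $\delta'(\phi(A))=\delta(A)$ for all finite $A$. We will use the following results of Bryant and Tupper \cite{BT24}.
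\begin{enumerate}
\item[(R1)] \cite[Prop.~1, Thm.~5]{BT24} Sublinear diversities are translation invariant. For each linear diversity $(\R^k,\delta)$ there is a finite positive Borel measure $\nu$ on the unit sphere with $\delta(A)=\int\max_{a\in A}(a\cdot u)\dd\nu(u)$ for all nonempty finite $A$.
\item[(R2)] \cite[Thm.~9]{BT24} For a finite semidiversity the following are equivalent: it embeds into a linear diversity; it embeds into a Minkowski diversity whose kernel is a simplex; it has negative type.
\item[(R3)] \cite[Thm.~10]{BT24} For a finite semidiversity the following are equivalent: it embeds into a sublinear diversity; it embeds into a Minkowski diversity; it is the maximum of finitely many semidiversities of negative type.
\end{enumerate}
More recently, the same authors showed that submodular diversities satisfy the conditions in (R3) \cite{BT26}. Our subject is what becomes of (R2) and (R3) when nothing is assumed about the diversity.

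A map $\phi$ from $(X,\delta)$ to $(Y,\delta')$ has {\em distortion at most $D$} if there is $\alpha>0$ such that
\[\alpha\,\delta(A)\le\delta'(\phi(A))\le D\alpha\,\delta(A)\qquad\text{for all finite }A\subseteq X.\]
Let $c_1(n)$ be the infimum of those $D$ for which every diversity on at most $n$ points maps with distortion at most $D$ into an $\ell_1$ diversity, of any dimension. Define $\clin(n)$ and $\csub(n)$ in the same way with linear and sublinear targets, so that $\csub(n)\le\clin(n)\le c_1(n)$. By (R2), $\clin(n)$ is also the worst-case distortion into diversities of negative type. By (R3), $\csub(n)$ is also the worst-case distortion into Minkowski diversities.

Writing $H_n=1+\frac12+\dots+\frac1n$, we prove the following.
\begin{enumerate}
\item (Theorem~\ref{thm:linear}) There is an absolute constant $c_0$ such that
\[(1-1/e)\lfloor\sqrt{n-1}\rfloor\le\clin(n)\le c_1(n)\le c_0\sqrt n.\]
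\item (Theorem~\ref{thm:sublinear}) We have $\csub(n)=(1+o(1))\ln n$. More precisely, for large $n$,
\[\ln n-3\ln\ln n-3\le\csub(n)\le H_n+2\ln H_n+2.\]
\end{enumerate}
We do not determine the best constant $c_0$. Our embeddings use all the values of $\delta$, and we make no claim about computing them efficiently.

The problem of estimating $c_1(n)$ originates in \cite{BT14} and is posed explicitly in \cite{BT17}. The bounds given there are $c_1(n)\le n$, due to Wu, and $c_1(n)=\Omega(\log n)$, inherited from metric spaces \cite{LLR}. The problem for targets of negative type is posed in \cite{WBT}, and distortion into Minkowski diversities is raised in \cite{BHMT}. Jozefiak and Shepherd \cite{JS} obtained distortion $O(\log n)$ into $\ell_1$ for diameter diversities, and record $O(n)$ as the best general bound. They also report a 2026 construction of Kline which appears to refute their conjecture of a polylogarithmic bound. We have not seen that construction, and we claim no priority for a polynomial lower bound on $c_1(n)$. Both of our lower bounds adapt standard examples, and our main contribution is the matching upper bounds.

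The order $\sqrt n$ was conjectured in \cite{BT17}, with the further requirement that the embedding depend only on the induced metric. An algorithmic form of that requirement was ruled out in \cite{JS} unless $\mathrm{P}=\mathrm{NP}$. We observe after Theorem~\ref{thm:linear} that it cannot be met at all, although the conjectured order is correct.

One reason for interest in $c_1(n)$ is its link with flows. Consider a hypergraph on $n$ vertices, with capacities on its hyperedges and demands on subsets of its vertices. A flow is a fractional packing of connected sub-hypergraphs which serves the same fraction of every demand. By \cite[Thms.~1 and~2]{BT14}, the worst ratio between the sparsest cut and the maximum flow is $c_1(n)$. This ratio is therefore $\Theta(\sqrt n)$, compared with $\Theta(\log n)$ for graphs with pairwise demands \cite{LLR}.

Section~\ref{sec:tools} develops the tools for the first theorem: cut semidiversities, approximations to subadditive functions, and random partitions. In Section~\ref{sec:embedding} we prove the two theorems, treating linear targets in Subsection~\ref{sub:linear} and sublinear targets in Subsection~\ref{sub:sublinear}. The sources of the techniques are indicated where they are used.

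\section{Cuts, subadditive functions and partitions}\label{sec:tools}

Throughout this section $X$ is a set of $n\ge2$ points.

\subsection{Properties of cut semidiversities}

A set $S\subseteq X$ {\em cuts} $A$ if $A$ meets both $S$ and $X\setminus S$. The {\em cut semidiversity} $\chi_S$ has value $1$ on the sets cut by $S$ and $0$ on all others. Let $\CUT(X)$ be the cone of non-negative combinations $\eta=\sum_Sy_S\chi_S$, where $S$ ranges over the nonempty proper subsets of $X$. The map $x\mapsto(y_S\mathbf 1_{x\in S})_S$ embeds $(X,\eta)$ into an $\ell_1$ diversity, with one coordinate for each nonzero $y_S$ (see \cite{BT14}).

The number of coordinates can be reduced by importance sampling, in the manner of \cite{LS}.

\begin{proposition}\label{prop:dimension}
If $\eta\in\CUT(X)$ is a diversity, then there is a non-negative combination $\eta'$ of at most $12n^2$ cut semidiversities with $\frac12\eta\le\eta'\le\frac32\eta$.
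\end{proposition}
\begin{proof}
Write $\eta=\sum_Sy_S\chi_S$, omitting the zero terms. Let $T$ be a minimum spanning tree for the induced metric of $\eta$, and put
\[s_S=\sum_{\{u,v\}\in T}\frac{y_S\chi_S(\{u,v\})}{\eta(\{u,v\})}>0,\qquad\text{so that}\qquad\sum_Ss_S=n-1.\]
If $S$ cuts $A$ then it cuts a pair $\{a,b\}\subseteq A$, and hence an edge $\{u,v\}$ of the path in $T$ from $a$ to $b$. Minimality of $T$ gives $\eta(\{u,v\})\le\eta(\{a,b\})\le\eta(A)$. Thus $y_S\chi_S(A)\le s_S\eta(A)$ for all $S$ and $A$.

Choose $S$ with probability $s_S/(n-1)$. The random variable $(n-1)y_S\chi_S(A)/s_S$ has mean $\eta(A)$ and lies in $[0,(n-1)\eta(A)]$. Let $\eta'$ be the average of $12n^2$ independent copies of $(n-1)y_S\chi_S/s_S$. By the Chernoff bound, the required inequalities fail at a given $A$ with probability at most $2e^{-n^2/(n-1)}<2^{-n}$. So some outcome satisfies them for every $A$.
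\end{proof}

\subsection{Approximation of subadditive functions}

A {\em cost function} on a nonempty finite set $E$ is a monotone function $f$ on the subsets of $E$ which is zero on $\emptyset$, positive elsewhere, and satisfies $f(Q\cup R)\le f(Q)+f(R)$ for all $Q,R$. We abbreviate $f(\{i\})$ to $f(i)$, and for a vector $w$ we write $w(Q)=\sum_{i\in Q}w_i$.

Approximating a set function by $\sqrt{w(Q)}$, with $w$ given by an extremal ellipsoid, is an idea of Goemans, Harvey, Iwata and Mirrokni \cite{GHIM}. For subadditive functions on $m$ elements it was shown in \cite{BDFKNR,BCIW} to give a factor of $\sqrt m$ up to logarithms. We need a version with no logarithm.

\begin{proposition}\label{prop:weights}
Let $f$ be a cost function on a set $E$ of size $m$. There are positive weights $w_i$ such that $w(Q)\le f(Q)^2\le4m\,w(Q)$ for all $Q\subseteq E$.
\end{proposition}
\begin{proof}
The set of $w\ge0$ with $w(R)\le f(R)^2$ for all $R\subseteq E$ is a polytope containing a positive vector. Let $w$ maximize $\sum_i\ln w_i$ on this polytope. The Karush--Kuhn--Tucker conditions give multipliers $\lambda_R\ge0$, which vanish unless $w(R)=f(R)^2$, such that $\sum_{R\ni i}\lambda_R=1/w_i$ for each $i$. It follows that
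\[\sum_R\lambda_Rf(R)^2=\sum_R\lambda_Rw(R)=m.\]
Fix $t>0$ and select each $R$ independently with probability $1-\exp(-t\lambda_Rf(R))\le t\lambda_Rf(R)$. The expected sum of $f(R)$ over the selected sets is at most $tm$. An element $i$ lies in no selected set with probability
\[\exp\Big(-t\sum_{R\ni i}\lambda_Rf(R)\Big)\le\exp\big(-tf(i)/w_i\big)\le\frac{w_i}{tf(i)}.\]
Cover a nonempty set $Q$ by the selected sets and by the singletons of $Q$ which they miss. Applying monotonicity and subadditivity, and then taking expectations, gives $f(Q)\le tm+w(Q)/t$. Now take $t=\sqrt{w(Q)/m}$.
\end{proof}

The next proposition turns these weights into cuts. It passes through a coverage function, as in the approximation of submodular functions in \cite{DDSSS}. The additional feature here is the last term in \eqref{eq:cuts}: an element may be paid for individually at a discount of nearly $\sqrt m$. This discount will absorb the losses that come from partitioning the metric.

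\begin{proposition}\label{prop:cuts}
Let $\sC$ be a family of $m$ subsets of $X$, and let $f$ be a cost function on $\sC$. For $A\subseteq X$ put $\partial A=\{C\in\sC:C\text{ cuts }A\}$. There is $\eta\in\CUT(X)$ such that, for all $A\subseteq X$ and all $Q\subseteq\partial A$,
\begin{equation}\label{eq:cuts}
\frac{f(\partial A)}{16\sqrt m}\le\eta(A)\le2f(Q)+\frac{2+\ln m}{\sqrt m}\sum_{C\in\partial A\setminus Q}f(C).
\end{equation}
\end{proposition}
\begin{proof}
Take $w$ from Proposition~\ref{prop:weights}. For $u>0$, $C\in\sC$ and $Q\subseteq\sC$ define
\[p_C(u)=\min\Big\{\frac{w_C}{u^2},\frac{f(C)}{u\sqrt m}\Big\},\qquad
h(Q)=\int_0^\infty\Big(1-\exp\Big(-\sum_{C\in Q}p_C(u)\Big)\Big)\dd u.\]
The function $h$ is subadditive. Using $1-e^{-x}\le\min\{1,x\}$ and $w_C\le f(C)^2$, we have
\begin{align}
h(Q)&\le\int_0^\infty\min\Big\{1,\frac{w(Q)}{u^2}\Big\}\dd u=2\sqrt{w(Q)}\le2f(Q),\label{eq:h1}\\
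h(\{C\})&\le\int_0^\infty\min\Big\{1,\frac{f(C)}{u\sqrt m},\frac{f(C)^2}{u^2}\Big\}\dd u=\frac{2+\ln m}{\sqrt m}f(C).\label{eq:h2}
\end{align}

For a lower bound, suppose that $0<u\le f(Q)/(4\sqrt m)$. Let $Q'$ consist of the $C\in Q$ with $p_C(u)=w_C/u^2$, and let $Q''=Q\setminus Q'$. If $f(Q')\ge f(Q)/2$ then $w(Q')\ge f(Q)^2/(16m)\ge u^2$. Otherwise $\sum_{C\in Q''}f(C)\ge f(Q'')\ge f(Q)/2\ge u\sqrt m$. In both cases $\sum_{C\in Q}p_C(u)\ge1$. Hence
\begin{equation}\label{eq:h3}
h(Q)\ge(1-1/e)\frac{f(Q)}{4\sqrt m}\ge\frac{f(Q)}{8\sqrt m}.
\end{equation}

For each $u>0$ we now construct a random set $S_u\subseteq X$. Mark each $C\in\sC$ independently with probability $1-e^{-p_C(u)}$. Call two points equivalent if they lie in exactly the same marked sets, and put each equivalence class into $S_u$ independently with probability $1/2$. If no member of $\partial A$ is marked, then $A$ lies within one class and $S_u$ does not cut it. Otherwise $A$ meets at least two classes, and $S_u$ cuts it with conditional probability at least $1/2$. Therefore
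\[\eta(A)=\int_0^\infty\Prob(S_u\text{ cuts }A)\dd u\qquad\text{satisfies}\qquad\tfrac12h(\partial A)\le\eta(A)\le h(\partial A).\]
We have $\eta=\sum_Sy_S\chi_S$, where $y_S=\int_0^\infty\Prob(S_u=S)\dd u\le\eta(X)<\infty$ for $S\ne\emptyset,X$. So $\eta\in\CUT(X)$, and \eqref{eq:cuts} follows from \eqref{eq:h1}--\eqref{eq:h3} and the subadditivity of $h$.
\end{proof}

\subsection{Random partitions}

We need partitions in which a set of small diameter meets few blocks. We use a variant of the exponential clustering of Miller, Peng and Xu \cite{MPX}; see \cite{Filtser} for estimates of the same kind. Very short distances are contracted first, as in \cite{Bartal}.

\begin{proposition}\label{prop:partition}
Let $d$ be a metric on $X$ and let $\rho>0$. There is a random partition of $X$ into blocks of diameter at most $\rho$ such that, for each nonempty $A\subseteq X$, the number $N(A)$ of blocks meeting $A$ satisfies the following.
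\begin{enumerate}
\item If $\diam(A)\le\rho/(2n)$ then $N(A)=1$.
\item $\E N(A)\le n^{48\,\diam(A)/\rho}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Give each pair $\{x,y\}$ the length $\max\{0,d(x,y)-\rho/(2n)\}$, and let $d'$ be the resulting shortest path distance. A simple path has fewer than $n$ edges, so $d-\rho/2\le d'\le d$.

Put $\beta=12(\ln n)/\rho$ and let $\xi_v$, $v\in X$, be independent exponential variables of mean $1$. Assign each point $x$ to the centre $v$ which minimizes $\xi_ve^{\beta d'(x,v)}$, breaking ties by a fixed order on $X$. Points with the same centre form a block. Points at $d'$-distance zero have the same centre, which gives part 1.

Fix $a\in A$, and put $z=e^{2\beta\,\diam(A)}\ge1$ and $q_v=e^{-\beta d'(a,v)}$. If some point of $A$ is assigned to $v$, then the triangle inequality gives $\xi_v/(zq_v)\le\xi_u/q_u$ for all $u\ne v$. This event has probability
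\[\frac{zq_v}{zq_v+\sum_{u\ne v}q_u}\le\frac{zq_v}{\sum_uq_u}.\]
Summing over $v$ gives $\E N(A)\le z$.

Let $G$ be the event that $\xi_u\le n^3\xi_v$ for all $u,v$. It fails with probability at most $n^2/(1+n^3)\le1/2$. If $x$ is assigned to $v$ then $\xi_ve^{\beta d'(x,v)}\le\xi_x$, so on $G$ we have $d'(x,v)\le\rho/4$. On $G$, therefore, every block has $d'$-diameter at most $\rho/2$ and $d$-diameter at most $\rho$. We take the partition conditioned on $G$. Since $N(A)\ge1$,
\[\E[N(A)\mid G]\le1+2(z-1)\le z^2=n^{48\,\diam(A)/\rho}.\qedhere\]
\end{proof}

\section{Embedding with distortion}\label{sec:embedding}

\subsection{Embedding into linear diversities}\label{sub:linear}

A diversity is subadditive only on intersecting sets, so Proposition~\ref{prop:cuts} does not apply to it directly. We will build a random tree of clusters and transfer $\delta$ to a cost function on the clusters. Simply adding edge lengths in a random dominating tree can lose a factor of order $n$ \cite{BT17}. Our cost function instead allows many clusters to be paid for at once, by any set which meets all of them.

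The example for the lower bound adapts the usual one separating maxima of additive functions from submodular functions (see \cite{BDFKNR}).

\begin{theorem}\label{thm:linear}
There is an absolute constant $c_0$ such that the following hold for all $n\ge2$.
\begin{enumerate}
\item Every diversity on $n$ points maps with distortion at most $c_0\sqrt n$ into the $\ell_1$ diversity on $\R^{12n^2}$, and into a linear diversity on $\R^k$ for some $k\le n-1$.
\item There is a diversity on at most $n$ points which embeds exactly into a sublinear diversity, but for which every map into a linear diversity has distortion at least $(1-1/e)\lfloor\sqrt{n-1}\rfloor$.
\end{enumerate}
In particular, $\clin(n)$ and $c_1(n)$ are both $\Theta(\sqrt n)$.
\end{theorem}
\begin{proof}
1. Let $(X,\delta)$ be a diversity on $n$ points, with induced metric $d$.

\smallskip\noindent{\em The clusters.}
For each $i\in\mathbb Z$, independently, take a partition from Proposition~\ref{prop:partition} with $\rho=2^i$. This partition is $\{X\}$ for all large $i$ and consists of singletons for all sufficiently negative $i$, so there are finitely many outcomes. Let $P_j$ be the common refinement of the partitions with $i\ge j$. Its blocks have diameter at most $2^j$, and it refines $P_{j+1}$.

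Let $N_j(A)$ be the number of blocks of $P_j$ meeting a nonempty set $A$. It is at most the product of the corresponding numbers for the partitions with $i\ge j$. By independence,
\begin{equation}\label{eq:Nj}
\E N_j(A)\le n^{96\,\diam(A)/2^j},\qquad\text{and}\qquad N_j(A)=1\ \text{ if }2^j\ge2n\,\diam(A).
\end{equation}

Let $\sC$ be the family of all sets other than $X$ which occur as a block of some $P_j$. Any two of them are nested or disjoint, and every singleton occurs. So $m=|\sC|$ satisfies $n\le m\le2n$. For $C\in\sC$ take the largest $j$ with $C\in P_j$, put $r(C)=2^j$, and let $C^+$ be the block of $P_{j+1}$ containing $C$. Then $\diam(C^+)\le2r(C)$, and if $C^+\ne X$ then $r(C^+)>r(C)$.

\smallskip\noindent{\em The cost function.}
For nonempty $Q\subseteq\sC$ define
\[\kappa(Q)=\min\{\delta(B):B\subseteq X\text{ meets every }C\in Q\}+2\max_{C\in Q}r(C).\]
Let $f(Q)$ be the minimum of $\sum_i\kappa(Q_i)$ over all partitions of $Q$ into nonempty parts $Q_i$, with $f(\emptyset)=0$. As $\kappa$ is positive and monotone, $f$ is a cost function on $\sC$. Note that $f(C)=2r(C)$. With $\partial A$ as in Proposition~\ref{prop:cuts}, we claim that
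\begin{equation}\label{eq:dominate}
\delta(A)\le f(\partial A)\qquad\text{for all }A\subseteq X.
\end{equation}

We may assume that $|A|\ge2$. Take an optimal partition $Q_1,\dots,Q_\ell$ of $\partial A$. Let $B_i$ attain the minimum and $C_i\in Q_i$ the maximum in the definition of $\kappa(Q_i)$, and number the parts so that $r(C_1)\ge\dots\ge r(C_\ell)$. Fix $a_0\in A$ and put $U_i=\{a_0\}\cup B_1\cup\dots\cup B_i$, so that $U_0=\{a_0\}$.

We check that $C_i^+$ meets $U_{i-1}$. If $A\subseteq C_i^+$ then $a_0$ lies in both. Otherwise $C_i^+$ cuts $A$, because its subset $C_i$ meets $A$. Then $C_i^+\in Q_s$ for some $s$. Since $r(C_s)\ge r(C_i^+)>r(C_i)$ we have $s<i$, and $B_s\subseteq U_{i-1}$ meets $C_i^+$.

The set $B_i$ also meets $C_i^+$, so $d(U_{i-1},B_i)\le2r(C_i)$. By \eqref{eq:basic},
\[\delta(U_i)\le\delta(U_{i-1})+2r(C_i)+\delta(B_i)=\delta(U_{i-1})+\kappa(Q_i).\]
Hence $\delta(U_\ell)\le f(\partial A)$. For every $a\in A$ the singleton $\{a\}$ belongs to $\partial A$, and so is met by some $B_i$. Thus $A\subseteq U_\ell$, which proves \eqref{eq:dominate}.

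\smallskip\noindent{\em The embedding.}
For each outcome choose $\eta$ by Proposition~\ref{prop:cuts}, and let $\bar\eta=\E\eta\in\CUT(X)$. From \eqref{eq:cuts} and \eqref{eq:dominate},
\begin{equation}\label{eq:lower}
\bar\eta(A)\ge\frac{\delta(A)}{16\sqrt{2n}}.
\end{equation}
To bound $\bar\eta$ from above, fix $A$ with $\Delta=\diam(A)>0$ and let $Q=\{C\in\partial A:r(C)\le384\Delta\}$. The set $A$ itself meets every member of $Q$, so
\[f(Q)\le\delta(A)+768\Delta\le769\,\delta(A).\]
Each $C\in\partial A\setminus Q$ is a block of $P_j$ which cuts $A$, where $2^j=r(C)$. By \eqref{eq:Nj}, this $j$ lies in the set $J=\{j:384\Delta<2^j<2n\Delta\}$, which has at most $\log_2n$ elements. At most $2(N_j(A)-1)$ blocks of $P_j$ cut $A$. For $j\in J$ we have $96\Delta/2^j\le1/4$, so \eqref{eq:Nj} and the inequality $e^x-1\le xe^x$ give
\[\E N_j(A)-1\le\frac{96\Delta}{2^j}\,n^{1/4}\ln n.\]
Therefore
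\[\E\sum_{C\in\partial A\setminus Q}f(C)\le\sum_{j\in J}2^{j+2}\big(\E N_j(A)-1\big)\le384\,n^{1/4}(\ln n)(\log_2n)\,\Delta.\]
Substituting into \eqref{eq:cuts} and using $\Delta\le\delta(A)$, we obtain
\begin{equation}\label{eq:upper}
\bar\eta(A)\le\Big(1538+\frac{384\,(2+\ln(2n))(\ln n)(\log_2n)}{n^{1/4}}\Big)\delta(A).
\end{equation}
The factor in parentheses is bounded independently of $n$. So \eqref{eq:lower} and \eqref{eq:upper} give a map into an $\ell_1$ diversity with distortion $O(\sqrt n)$.

Proposition~\ref{prop:dimension} reduces the dimension to $12n^2$ at the cost of a factor $3$. After a translation the image of $X$ lies in a subspace of dimension at most $n-1$, and the restriction of $\delta_1$ to this subspace is a linear diversity.

\medskip\noindent
2. Let $q=\lfloor\sqrt{n-1}\rfloor$. Let $X$ consist of a point $o$ together with $q$ disjoint rows $R_1,\dots,R_q$ of $q$ points each, and put
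\[\delta=\max_{1\le i\le q}\ \sum_{x\in R_i}\chi_{\{x\}}.\]
Thus $\delta(A)=\max_i|A\cap R_i|\ge1$ when $|A|\ge2$. A maximum of semidiversities is a semidiversity, so $\delta$ is a diversity. It embeds into a sublinear diversity by (R2) and (R3).

Suppose that $\phi$ maps $X$ into a linear diversity $(\R^k,\delta')$ with distortion at most $D$. By scaling and translating, we may assume that $\alpha=1$ and $\phi(o)=0$. For a unit vector $u$ and $s>0$ let $W_{u,s}=\{x\in X:\phi(x)\cdot u>s\}$. By (R1),
\begin{equation}\label{eq:coverage}
\delta'\big(\phi(A\cup\{o\})\big)=\int\!\!\int_0^\infty\mathbf 1[A\cap W_{u,s}\ne\emptyset]\dd s\dd\nu(u).
\end{equation}
Form a random set $T$ by choosing one point from each row, uniformly and independently. If a set $W$ meets exactly $\ell$ rows, then
\[\Prob(T\cap W\ne\emptyset)\ge1-(1-1/q)^\ell\ge1-e^{-\ell/q}\ge(1-1/e)\,\ell/q.\]
We integrate this inequality as in \eqref{eq:coverage}. Since $\delta(T\cup\{o\})=1$ and $\delta(R_i\cup\{o\})=q$, the result is
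\[D\ge\E\,\delta'\big(\phi(T\cup\{o\})\big)\ge\frac{1-1/e}{q}\sum_{i=1}^q\delta'\big(\phi(R_i\cup\{o\})\big)\ge(1-1/e)\,q.\qedhere\]
\end{proof}

No embedding which depends only on the induced metric can achieve the bound in part 1. To see this, let $n\ge4$ be even and split $X$ into halves $Y$ and $Z$. For $|A|\ge2$ put $\delta^Y(A)=\max\{2,|A\cap Y|\}$ and $\delta^Z(A)=\max\{2,|A\cap Z|\}$. These diversities have the same induced metric. If one map $\phi$ into one target $\delta'$ is used for both, and, say, $\delta'(\phi(Y))\le\delta'(\phi(Z))$, then its distortion for $\delta^Y$ is at least $\delta^Y(Y)/\delta^Y(Z)=n/4$.

\subsection{Embedding into sublinear diversities}\label{sub:sublinear}

In view of (R3), for sublinear targets we may approximate $\delta$ from below at one set at a time and then take a maximum. By duality, this amounts to bounding the integrality gap of the cut relaxation for the Steiner problem in hypergraphs, a relative of the node-weighted Steiner tree problem.

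For the node-weighted problem with $k$ terminals, the greedy algorithm of Klein and Ravi \cite{KR} has ratio $2\ln k$, which Guha and Khuller \cite{GK} improved to about $1.35\ln k$. Guha, Moss, Naor and Schieber \cite{GMNS} bounded the integrality gap by $O(\log k)$. The new point in the next proposition is the leading constant $1$. We combine greedy merging with the growth of moats \cite{GW}, and pay for the moats out of the decrease in a residual value of the linear program.

\begin{proposition}\label{prop:oneset}
Let $(X,\delta)$ be a finite diversity and let $A\subseteq X$ have $k\ge2$ points. There is $\eta\in\CUT(X)$ such that $\eta(B)\le\delta(B)$ for all $B\subseteq X$ and
\[\delta(A)\le(H_k+2\ln H_k+2)\,\eta(A).\]
\end{proposition}
\begin{proof}
Let $V$ be the maximum of $\sum_Sy_S$ over non-negative weights on the sets $S$ which cut $A$, subject to $\sum_Sy_S\chi_S(B)\le\delta(B)$ for all nonempty $B\subseteq X$. An optimal solution gives $\eta\in\CUT(X)$ with $\eta\le\delta$ and $\eta(A)=V$. By linear programming duality there are $x_B\ge0$ such that
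\begin{equation}\label{eq:dual}
\sum_Bx_B\delta(B)=V,\qquad\text{and}\qquad\sum_Bx_B\chi_S(B)\ge1\ \text{ whenever $S$ cuts $A$}.
\end{equation}
For $t\ge0$ define the residual costs
\[\sigma_t(B)=\min\big\{\delta(B),\,\max\{0,\delta(B)+d(A,B)-t\}\big\},\qquad\Phi(t)=\sum_Bx_B\sigma_t(B).\]
The function $\Phi$ is non-negative, continuous and piecewise linear, with $\Phi(0)=V$. Call $B$ {\em active} at time $t$ if $d(A,B)<t<d(A,B)+\delta(B)$. Except at the finitely many endpoints of these intervals, $-\Phi'(t)$ is the sum of $x_B$ over the active sets.

For integers $m\ge1$ put
\[\gamma_m=\frac1m\Big(1+\frac2{H_m}\Big),\qquad g(m)=3+\sum_{i=2}^m\gamma_i.\]
The sequence $\gamma_m$ is decreasing. Since $1/(iH_i)\le\ln(H_i/H_{i-1})$ for $i\ge2$, we have
\begin{equation}\label{eq:g}
H_m+2\le g(m)\le H_m+2\ln H_m+2.
\end{equation}
It is therefore enough to show that $\delta(A)\le g(k)V$.

\smallskip\noindent{\em The merging process.}
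We maintain a partition of $A$ into groups, initially singletons, while $t$ increases from $0$. The {\em moat} of a group $G$ is $\{v\in X:d(\{v\},G)\le t\}$. Suppose that there are currently $m$ groups. If some set $B$ meets the moats of exactly $j\ge2$ groups, and
\begin{equation}\label{eq:rule}
\sigma_t(B)\le(j-1)\gamma_m\Phi(t),
\end{equation}
then we merge those $j$ groups. We repeat this as often as possible before increasing $t$.

For a given partition with $m\ge2$, the times at which a merge is possible form a closed set. This set contains all large $t$, because a singleton $B$ lying in two moats always satisfies \eqref{eq:rule}. So the process is well defined, and it reaches a single group at some time $\tau$. Let $m(t)$ be the number of groups after all merges at times up to and including $t$. For $2\le i\le k$ let $t_i$ be the first time at which $m(t)<i$.

\smallskip\noindent{\em The cost of the merges.}
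The sum of $\delta(G)$ over the groups starts at $0$ and ends at $\delta(A)$. Consider a merge of $G_1,\dots,G_j$ by a set $B$ at time $t$. Each $G_s$ is within distance $t$ of $B$, and one of them is at distance $d(A,B)\le t$. By \eqref{eq:basic} and monotonicity, the sum increases by at most
\begin{align*}
\delta(B)+\sum_{s=1}^jd(B,G_s)&\le\delta(B)+d(A,B)+(j-1)t\\
&\le\sigma_t(B)+jt\ \le\sum_{i=m-j+2}^m\big(\gamma_i\Phi(t)+2t\big).
\end{align*}
The last step uses \eqref{eq:rule}, the monotonicity of $\gamma_i$, and $j\le2(j-1)$. Each index $i$ in the last sum has $t_i=t$. We add over all merges and include the non-negative term $3\Phi(\tau)$. Since $t<t_i$ exactly when $m(t)\ge i$, this gives
\begin{equation}\label{eq:total}
\begin{split}
\delta(A)&\le3\Phi(\tau)+\sum_{i=2}^k\big(\gamma_i\Phi(t_i)+2t_i\big)\\
&=g(k)V+\int_0^\tau\Big(g(m(t))\,\Phi'(t)+2\big(m(t)-1\big)\Big)\dd t.
\end{split}
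\end{equation}

\smallskip\noindent{\em The decrease in $\Phi$.}
It remains to show that the integrand is negative almost everywhere. Fix $t\in(0,\tau)$ which is not one of the exceptional endpoints, and consider the $m=m(t)\ge2$ groups present once no further merge is possible at time $t$. Their moats are disjoint, as otherwise a singleton would satisfy \eqref{eq:rule}. In particular, every moat cuts $A$.

Let $j_B$ be the number of moats meeting $B$. If $t<d(A,B)$ then $j_B=0$. If $t>d(A,B)+\delta(B)$ then $B$ lies inside one moat, since $\diam(B)\le\delta(B)$, and so it misses all the others. Hence only active sets are cut by moats, and the number of moats cutting $B$ is at most $\mathbf 1[B\text{ is active}]+\max\{0,j_B-1\}$. Summing the inequality in \eqref{eq:dual} over the moats gives
\[m\le-\Phi'(t)+\sum_{B:\,j_B\ge2}x_B(j_B-1).\]
Every $B$ in this sum violates \eqref{eq:rule}, so $(j_B-1)\gamma_m\Phi(t)<\sigma_t(B)$. If $\Phi(t)>0$, it follows that the sum is at most $1/\gamma_m$. If $\Phi(t)=0$, then each such $B$ has $\sigma_t(B)>0$ and hence $x_B=0$, so the sum vanishes. In either case, by \eqref{eq:g},
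\[-\Phi'(t)\ge m-\frac1{\gamma_m}=\frac{2m}{H_m+2}\ge\frac{2m}{g(m)}.\]
So the integrand in \eqref{eq:total} is negative, and $\delta(A)\le g(k)V$.
\end{proof}

The matching lower bound comes from the standard random instances of set cover with a large integrality gap.

\begin{theorem}\label{thm:sublinear}
The following hold.
\begin{enumerate}
\item Every diversity on $n\ge2$ points maps into a Minkowski diversity, and hence into a sublinear diversity, with distortion at most $H_n+2\ln H_n+2$.
\item For all sufficiently large $n$ there is a diversity on at most $n$ points for which every map into a sublinear diversity has distortion at least $\ln n-3\ln\ln n-3$.
\end{enumerate}
In particular, $|\csub(n)-\ln n|=O(\ln\ln n)$.
\end{theorem}
\begin{proof}
1. For each $A\subseteq X$ with $|A|\ge2$ take $\eta_A$ from Proposition~\ref{prop:oneset}, and let $\eta$ be the pointwise maximum of these functions. Then
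\[\eta\le\delta\le(H_n+2\ln H_n+2)\,\eta.\]
Each $\eta_A$ embeds into an $\ell_1$ diversity, and so has negative type by (R2). By (R3), $(X,\eta)$ embeds into a Minkowski diversity.

\medskip\noindent
2. Put $L=\lfloor\ln n-3\ln\ln n\rfloor$, and set
\[\ell=L^2,\qquad M=L^2(L+2),\qquad N=\lceil\ell e^L\ln M\rceil.\]
Then $N=O(n\ln\ln n/\ln n)$, so for large $n$ we have $L\ge2$ and $N+1\le n$. A uniformly random $\ell$-subset of $\{1,\dots,M\}$ is disjoint from a given $\ell$-subset with probability
\[\prod_{i=0}^{\ell-1}\Big(1-\frac\ell{M-i}\Big)\ge\Big(1-\frac1{L+1}\Big)^{L^2}\ge e^{-L}.\]
Draw $N$ such subsets independently. The probability that some $\ell$-subset meets all of them is at most $\binom M\ell\exp(-Ne^{-L})<1$. So there is a family $Y$ of at most $N$ subsets of $\{1,\dots,M\}$, each of size $\ell$, such that no set of size $\ell$ meets every member of $Y$.

Let $X=Y\cup\{o\}$, where $o$ is a new point, and let $F_i=\{o\}\cup\{y\in Y:i\in y\}$ for $1\le i\le M$. For $|A|\ge2$ let $\delta(A)$ be the least number of sets $F_i$ needed to cover $A$, and put $\delta(A)=0$ otherwise. This function is monotone and is subadditive on intersecting sets, so it is a diversity. We have $\delta(F_i)\le1$, and $\delta(X)>\ell$ by the choice of $Y$.

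Suppose that $\phi$ maps $X$ into a sublinear diversity $(\R^k,\delta')$ with distortion at most $D$. As before, assume that $\alpha=1$ and $\phi(o)=0$. Each $y\in Y$ lies in exactly $\ell$ of the sets $F_i$, and $o$ lies in all of them. Hence
\[\ell\,\phi(X)\subseteq\phi(F_1)+\dots+\phi(F_M).\]
Monotonicity and sublinearity now give
\[\ell^2<\ell\,\delta'(\phi(X))\le\sum_{i=1}^M\delta'(\phi(F_i))\le MD.\]
Therefore $D>L^2/(L+2)>L-2\ge\ln n-3\ln\ln n-3$.
\end{proof}

\end{document}
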